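\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\ra}{\rightarrow}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfH}{\mathbf{H}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Uniqueness of addition]
      {Uniqueness of addition in algebras of differentiable functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46E25; Secondary 58A05, 20M25}

\begin{abstract}
We prove that every multiplicative bijection from the algebra of real or
complex $C^r$-functions on a manifold, $1\leq r\leq\infty$, onto an
arbitrary ring is additive, unless some component of the manifold carries
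only constant functions. The manifold may be modelled on any locally convex
space and need not be Hausdorff.
\end{abstract}

\maketitle

\section{Introduction} \label{section1}

A ring is said to have \emph{unique addition} if every multiplicative
bijection from it onto any ring is additive. Equivalently, its
multiplicative semigroup can be made into a ring in only one way. The study
of this property goes back to Rickart \cite{Rickart} and Johnson
\cite{Johnson}. Martindale \cite{Martindale} and Stephenson
\cite{Stephenson} established it for wide classes of rings, including the
rings of $n\times n$ matrices, $n\geq 2$, over a unital ring.
Algebras of functions lie outside these classes. In fact, the map
$f\mapsto f|f|$ shows that addition is not unique in $\RR$, in $\CC$, or in
the algebra of continuous functions on a non-empty space. The multiplicative
bijections between algebras of real continuous functions on compact spaces
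were described by Milgram \cite{Milgram}.

Differentiable functions are more rigid. Mr\v{c}un and \v{S}emrl
\cite{MrcunSemrl} proved that a multiplicative bijection between the
algebras of real $C^r$-functions on two Hausdorff manifolds of finite
positive dimension, $1\leq r<\infty$, is composition with a diffeomorphism.
The case $r=\infty$, which they left open, was settled by F.~and
J.~Cabello S\'anchez \cite{Cabello}, who also obtained an analogue for
Lipschitz functions \cite{CabelloLip}. Artstein-Avidan, Faifman and Milman
\cite{AFM} gave another proof and treated complex, compactly supported and
Schwartz functions. In all these theorems the target of the map is assumed
to be an algebra of functions of the same kind as its domain.

We show that no assumption on the target is needed, and we determine exactly
for which manifolds this is so. Below, $\FF$ stands for $\RR$ or $\CC$.

\begin{theorem} \label{theorem1}
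Let $M$ be a $C^r$-manifold modelled on real locally convex spaces,
$1\leq r\leq\infty$. The following conditions are equivalent:
\begin{enumerate}
\item[(i)] every multiplicative bijection from $C^r(M,\FF)$ onto an
           arbitrary ring is additive;
\item[(ii)] every connected component of $M$ admits a non-constant
           $C^r$-function.
\end{enumerate}
\end{theorem}

To our knowledge, the theorem is new already for $M=\RR$. We require no
separation axiom, no countability axiom and no bump functions on $M$.
Differentiability may be understood in the sense of Bastiani or, for Banach
manifolds, in the sense of Fr\'echet. Condition (ii) holds for every
Hausdorff manifold of finite positive dimension, and for every open subset
of a non-zero Hausdorff locally convex space. The same proof gives unique
addition for compactly supported functions and for the Schwartz space (see
Theorem~\ref{theorem9}).

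When the target is again an algebra of differentiable functions, we obtain
the following consequence. It contains the theorem of \cite{MrcunSemrl} and
its smooth and complex versions, and it also applies to spaces such as
$\ell^1$ and $C[0,1]$, which have no $C^1$ bump function.

\begin{corollary} \label{corollary2}
Let $M$ and $N$ be manifolds as in Theorem~\ref{theorem1}, of class $C^r$
and $C^s$ respectively, $1\leq r,s\leq\infty$, and suppose that $N$
satisfies {\rm (ii)}. Then any multiplicative bijection
$\calB\colon C^s(N,\FF)\ra C^r(M,\FF)$ is an isomorphism of real algebras.

If each point of $M$ and of $N$ is the zero set of a function in the
respective algebra, then there is a unique bijection $\phi\colon M\ra N$
such that, on each component of $M$, either $\calB(g)=g\circ\phi$ for all
$g$ or $\calB(g)=\overline{g\circ\phi}$ for all $g$. Such a bijection
exists, and is a $C^r$-diffeomorphism, in each of the following cases:
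\begin{enumerate}
\item[(a)] $r=s$, and $M$, $N$ are Hausdorff and finite dimensional;
\item[(b)] $r=s=\infty$, and $M$, $N$ are open subsets of separable Banach
           spaces.
\end{enumerate}
\end{corollary}

The remaining hypotheses of Theorem~\ref{theorem1} cannot be relaxed either.
We have seen that it fails for $r=0$. It fails for real analytic functions
on $\RR$, because one may multiply each $f\neq0$ by $2^{n}$, where $n$ is
the order of vanishing of $f$ at the origin. Finally, for real functions,
$f\mapsto f^3$ is a non-additive multiplicative injection, and the sign of
$f$ at a given point is a non-additive multiplicative surjection onto
$\mathbb{Z}/3\mathbb{Z}$.

The proofs in \cite{MrcunSemrl,AFM} begin with a homeomorphism between two
manifolds, whereas here there is only one. We study the unknown addition
directly, and show that at a generic point of a curve it has an archimedean
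valued residue field. Some of our tools are borrowed. The gluing arguments
are of the kind used for Peetre's theorem \cite{Peetre,Slovak} and in
\cite[Lemma 6]{MrcunSemrl}, and patching high powers of a function is a
familiar device in this subject (cf.\ \cite{Milgram,Cabello}). The complex
case of Lemma~\ref{lemma8} adapts the method of \cite{AFM}.

\section{Proof of the main theorem} \label{section2}

We shall use only two features of $C^r(M,\FF)$, which we isolate first. A
non-empty set $A$ of $\FF$-valued functions on a set $X$ is a \emph{smooth
algebra} if $F(f_1,\ldots,f_k)\in A$ whenever $f_1,\ldots,f_k\in A$ and
$F\colon\FF^k\ra\FF$ is a $C^\infty$-function, in the real sense, with
$F(0)=0$. By an \emph{interval} we mean a compact interval of positive
length. A map $\gamma\colon I\ra X$ on an interval $I$ is a \emph{regular
curve} if
\begin{enumerate}
\item[(i)] $f\circ\gamma$ is of class $C^1$ for every $f\in A$, and
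\item[(ii)] there is a real-valued $h\in A$ with $h(\gamma(t))=t$ for all
            $t\in I$.
\end{enumerate}

Fix such $A$, $\gamma$ and $h$, and write $f[t]=f(\gamma(t))$. Let $\oplus$
be any operation for which $(A,\oplus,\cdot)$ is a ring. Our goal is the
identity
\begin{equation} \label{goal}
(f\oplus g)[t]=f[t]+g[t]\;,\qquad f,g\in A\;,\quad t\in I\;.
\end{equation}
Up to the end of Lemma~\ref{lemma8} we assume that $A$ contains the
constants, so that the restriction $F(0)=0$ may be dropped.

The zero of a ring is its only absorbing element, hence the neutral element
of $\oplus$ is the zero function. By distributivity, $w=1\oplus(-1)$
satisfies $(-1)w=w$, so $w=0$. Subtraction in the new ring is therefore
given by $f\ominus g=f\oplus(-g)$.

We write $f\sim_t g$ if $bf=bg$ for some $b\in A$ with $b[t]\neq0$. This
equivalence relation is compatible with multiplication and, by
distributivity, with $\oplus$. If $f\sim_t g$, then $f\circ\gamma$ and
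$g\circ\gamma$ coincide near $t$.

A \emph{frame} is a tuple $\bff=(f_1,\ldots,f_k)$ of real-valued functions
in $A$ with $f_1=h$. Given a frame, we put
\[ E=C^\infty(\RR^k,\FF)\;,\qquad a=\bff\circ\gamma\colon I\ra\RR^k\;. \]
The curve $a$ is of class $C^1$, and its first coordinate is $t$. We fix a
closed ball $Q$ with $a(I)$ in its interior, and denote by $\|F\|_m$ the
largest supremum over $Q$ of the modulus of a partial derivative of $F\in E$
of order at most $m$. If $F,G\in E$ coincide near $a(t)$, a bump function on
$\RR^k$ shows that $F(\bff)\sim_t G(\bff)$. We say that a frame
\emph{contains} $f\in A$ if $\re f$ and $\im f$ are among its entries.

Call a sequence of compact subsets of $I$ \emph{separated} if its terms have
pairwise disjoint open neighbourhoods in $\RR$. Every strictly monotone
sequence of points is separated, and every subinterval of $I$ contains a
separated sequence of intervals.

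\begin{lemma} \label{lemma3}
For any frame and any separated sequence $(J_n)$ there are numbers
$\delta_n>0$ with the following property. If $F_n\in E$ and
$\|F_n\|_n\leq\delta_n$ for all $n$, then some $F\in E$ coincides with $F_n$
near $a(J_n)$ for all $n$.
\end{lemma}

\begin{proof}
Let $W_n$ be pairwise disjoint open neighbourhoods of the sets $J_n$. Choose
$\beta_n\in E$, supported in $Q\cap(W_n\times\RR^{k-1})$ and equal to $1$
near $a(J_n)$. Take $\delta_n$ so small that $\|G\|_n\leq\delta_n$ implies
$\|\beta_nG\|_n\leq2^{-n}$. Then $F=\sum_n\beta_nF_n$ converges uniformly
with all its derivatives, and has the required property.
\end{proof}

The first link between the two additions comes from the divisibility of
$u^j\ominus1$ by $u\ominus1$.

\begin{lemma} \label{lemma4}
For any $f,g\in A$ there are only finitely many $t\in I$ such that
$(f\ominus g)[t]=0$ and $|f[t]|\neq|g[t]|$.
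\end{lemma}

\begin{proof}
Suppose not. Interchanging $f$ and $g$ if necessary, we find a strictly
monotone sequence $(t_n)$ with $(f\ominus g)[t_n]=0$ and
$|f[t_n]|<|g[t_n]|$. Take a frame containing $f$ and $g$, so that
$f=\ell_1(\bff)$ and $g=\ell_2(\bff)$ with linear $\ell_1,\ell_2\in E$.
Multiplying $\ell_1/\ell_2$ by a bump function, we obtain $U_n\in E$ which
equals $\ell_1/\ell_2$ near $a(t_n)$ and satisfies $\sup|U_n|<1$.

For $u_n=U_n(\bff)$ we have $(u_n\ominus1)g\sim_{t_n}f\ominus g$, so
$(u_n\ominus1)[t_n]=0$. By divisibility,
\[ (u_n^j\ominus1)[t_n]=0 \]
for all $j\geq1$. Since $\|U_n^j\|_n\ra0$ as $j\ra\infty$,
Lemma~\ref{lemma3} provides exponents $j_n$ and a function $w\in A$ such
that $w\sim_{t_n}u_n^{j_n}$ for even $n$ and $w\sim_{t_n}0$ for odd $n$.
Then $(w\ominus1)[t_n]$ equals $0$ for even $n$ and $-1$ for odd $n$. This
is impossible, because $(t_n)$ converges and $(w\ominus1)\circ\gamma$ is
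continuous.
\end{proof}

Next we need some continuity of $\oplus$. For a frame $\bff$ and
$\bfF=(F_1,\ldots,F_l)\in E^l$, put $\|\bfF\|_m=\max_j\|F_j\|_m$ and
\[ \Theta(\bfF)=\bigl(F_1(\bff)\oplus\cdots\oplus F_l(\bff)\bigr)
   \circ\gamma\in C^1(I,\FF)\;. \]
The germ of $\Theta(\bfF)$ at $t$ depends only on the germ of $\bfF$ at
$a(t)$, and $\Theta(c\bfF)=c\,\Theta(\bfF)$ for all $c\in\FF$.

\begin{lemma} \label{lemma5}
Fix a frame and $l\geq1$. Every subinterval of $I$ contains an interval $J$
for which there are $m$ and $C$ such that, for all $t\in J$:
\begin{enumerate}
\item[(i)] $|\Theta(\bfF)'(t)|\leq C\|\bfF\|_m$ for all $\bfF\in E^l$;
\item[(ii)] the function $\bfF\mapsto\Theta(\bfF)(t)$ is continuous on $E^l$
            with respect to $\|\cdot\|_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that some subinterval contains no interval on which such an
estimate holds. Choose in it a separated sequence of intervals $J_n$, and
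let $\delta_n$ be as in Lemma~\ref{lemma3}. There are $t_n\in J_n$ and
$\bfF_n\in E^l$ with
\[ |\Theta(\bfF_n)'(t_n)|>(n/\delta_n)\|\bfF_n\|_n\;. \]
Here $\|\bfF_n\|_n\neq0$, for otherwise $\Theta(\bfF_n)=0$. By homogeneity
we may thus assume that $\|\bfF_n\|_n=\delta_n$. Applying Lemma~\ref{lemma3}
to each component, we obtain $\bfF\in E^l$ with $|\Theta(\bfF)'(t_n)|>n$ for
all $n$, although $\Theta(\bfF)'$ is continuous on $I$.

(ii) We deduce this from (i). Fix $\bfF\in E^l$ and distinct points
$t,\tau\in J$. Choose $\beta\in E$ equal to $1$ near $a(t)$ and to $0$ near
$a(\tau)$. If $\|\bfG-\bfF\|_m$ is small enough, then
$\bfH=\bfF+\beta(\bfG-\bfF)$ satisfies $\|\bfH\|_m\leq\|\bfF\|_m+1$. We have
$\Theta(\bfH)(t)=\Theta(\bfG)(t)$ and
$\Theta(\bfH)(\tau)=\Theta(\bfF)(\tau)$, so
\begin{align*}
|\Theta(\bfG)(t)-\Theta(\bfF)(t)|
 &\leq|\Theta(\bfH)(t)-\Theta(\bfH)(\tau)|
     +|\Theta(\bfF)(\tau)-\Theta(\bfF)(t)|\\
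 &\leq 2C(\|\bfF\|_m+1)\,|t-\tau|\;.
\end{align*}
The claim follows, since $\tau$ can be taken arbitrarily close to $t$.
\end{proof}

For a frame $\bff$, let $R_l$ be the set of all $\oplus$-sums of $l$
functions of the form $F(\bff)$, $F\in E$. The increasing union
$R=\bigcup_lR_l$ is a subring of $(A,\oplus,\cdot)$ containing the
constants. Let $Z$ be the set of fourth roots of unity in $\FF$.

We recall the following form of Ostrowski's theorem
\cite[\S\S1--3]{Cassels}. Let $K$ be a field, and let
$|\cdot|\colon K\ra[0,\infty)$ be a multiplicative function, vanishing
precisely at $0$, such that $|1+\xi|$ is bounded for $|\xi|\leq1$. Then
either $|\cdot|$ satisfies the ultrametric inequality, or there are $q>0$
and a field embedding $\kappa\colon K\ra\CC$ with $|\kappa(\xi)|=|\xi|^q$
for all $\xi\in K$.

\begin{lemma} \label{lemma6}
For any frame there is a dense set of points $t\in I$ with the following
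properties:
\begin{enumerate}
\item[(i)] for every $u\in R$ there is $c\in\FF$ with $(c\ominus u)[t]=0$
           and $|c|=|u[t]|$;
\item[(ii)] there are $q>0$ and a ring homomorphism
           $\chi_t\colon(R,\oplus,\cdot)\ra\FF$ such that
           $|\chi_t(u)|=|u[t]|^q$ for $u\in R$ and $\chi_t(\zeta)=\zeta$ for
           $\zeta\in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D_l$ be the set of $t\in I$ for which there exist $u,v\in R_l$ with
$(u\ominus v)[t]=0$ and $|u[t]|\neq|v[t]|$. We claim that $D_l$ is finite.
Otherwise it contains a strictly monotone sequence $(t_n)$, with
corresponding functions $u_n,v_n\in R_l$. Multiply the $2l$ summands of
$u_n$ and $v_n$ by one sufficiently small constant $c_n>0$, and apply
Lemma~\ref{lemma3} to each of the $2l$ resulting sequences. Forming the
$\oplus$-sums of the glued functions, we get $f,g\in A$ with
$f\sim_{t_n}c_nu_n$ and $g\sim_{t_n}c_nv_n$ for all $n$. This contradicts
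Lemma~\ref{lemma4}.

By Baire's theorem there is a dense set of points $t$ which lie in no $D_l$
and which, for each $l$, belong to an interval as in Lemma~\ref{lemma5}. Fix
such a point. Then
\begin{equation} \label{modulus}
u,v\in R\;,\quad(u\ominus v)[t]=0\quad\Longrightarrow\quad|u[t]|=|v[t]|\;,
\end{equation}
and $\bfF\mapsto\Theta(\bfF)(t)$ is continuous on every $E^l$, with respect
to a seminorm depending on $l$.

(i) Let $u$ be the $\oplus$-sum of $F_1(\bff),\ldots,F_l(\bff)$. The function
\[ \psi(c)=(c\ominus u)[t]=\Theta(c,-F_1,\ldots,-F_l)(t) \]
is continuous on $\FF$, and
\[ \psi(c)/c=\Theta(1,-F_1/c,\ldots,-F_l/c)(t)\ra1 \]
as $|c|\ra\infty$. Hence $\psi$ has a zero. For $\FF=\RR$ this is the
intermediate value theorem, while for $\FF=\CC$ it holds because $\psi$ has
winding number $1$ on large circles. By (\ref{modulus}), any zero $c$
satisfies $|c|=|u[t]|$.

(ii) Put $\mathfrak m=\{u\in R\mid u[t]=0\}$. If $u,v\in\mathfrak m$, then
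$(u\oplus v)\ominus v\in\mathfrak m$, so $u\oplus v\in\mathfrak m$ by
(\ref{modulus}). Thus $\mathfrak m$ is a proper ideal of $(R,\oplus,\cdot)$.
Let $K=R/\mathfrak m$, and let $\iota(c)\in K$ be the class of a constant
$c$. By (i) the multiplicative map $\iota\colon\FF\ra K$ is onto, so $K$ is
a field.

By (\ref{modulus}), $u\mapsto|u[t]|$ induces a multiplicative function
$|\cdot|$ on $K$, which vanishes only at $0$ and satisfies $|\iota(c)|=|c|$.
The expression
\[ |1+\iota(c)|=|(1\oplus c)[t]| \]
is continuous in $c$, hence bounded for $|c|\leq1$. If $|\cdot|$ were
ultrametric, this expression would equal $1$ for $|c|<1$, whereas it
vanishes at $c=-1$. Ostrowski's theorem therefore gives $q>0$ and a ring
homomorphism $\chi_t\colon R\ra\CC$ with $|\chi_t(u)|=|u[t]|^q$. Clearly
$\chi_t(\pm1)=\pm1$.

If $\FF=\CC$, then $\chi_t(i)=\pm i$, and after a complex conjugation we may
assume that $\chi_t(i)=i$. If $\FF=\RR$, it remains to see that $\chi_t$ is
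real-valued. Its image is the field $\{\chi_t(c)\mid c\in\RR\}$, which
contains $\mathbb{Q}$ and has exactly two elements of each positive modulus.
Thus $\chi_t(c)$ is real whenever $|c|^q$ is rational. Since
$|\chi_t(c)-\chi_t(c')|=|(c\ominus c')[t]|^q$, the value $\chi_t(c)$ depends
continuously on $c$, and so it is real for all $c$.
\end{proof}

At the points given by Lemma~\ref{lemma6} we have $|(1\oplus1)[t]|^q=2$.
Consequently, $|(1\oplus1)[t]|>1$ on an open dense subset of $I$. By
continuity it suffices to prove (\ref{goal}) on the intervals contained in
this subset, so we may assume that the inequality holds on all of $I$.
Define a positive function $q\in C^1(I,\RR)$ by
\[ |(1\oplus1)[t]|^{q(t)}=2\;, \]
and define a map $\chi\colon A\ra C(I,\FF)$ by
\begin{equation} \label{chi}
\chi(f)(t)=\frac14\sum_{\zeta\in Z}\zeta\,|(f\oplus\zeta)[t]|^{2q(t)}\;.
\end{equation}
This definition involves no frame.

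\begin{lemma} \label{lemma7}
We have $q=1$. The map $\chi$ is a ring homomorphism from $(A,\oplus,\cdot)$
to $C^1(I,\FF)$, it fixes the elements of $Z$, and
$|\chi(f)|=|f\circ\gamma|$ for all $f\in A$.
\end{lemma}

\begin{proof}
Take a frame containing given functions $f,g\in A$, and a point $t$ as in
Lemma~\ref{lemma6}. The exponent in that lemma equals $q(t)$. The identity
\[ z=\frac14\sum_{\zeta\in Z}\zeta\,|z+\zeta|^2\;,\qquad z\in\FF\;, \]
shows that $\chi(u)(t)=\chi_t(u)$ for all $u\in R$. Therefore the equalities
\[ \chi(f\oplus g)=\chi(f)+\chi(g)\;,\quad\chi(fg)=\chi(f)\chi(g)\;,\quad
   |\chi(f)|=|f\circ\gamma|^q\;,\quad\chi(\zeta)=\zeta \]
hold on a dense subset of $I$, and hence everywhere.

If $|f\circ\gamma|<1$ on $I$, then
$|(f\oplus\zeta)\circ\gamma|^q=|\chi(f)+\zeta|$ has no zeros, so $\chi(f)$
is of class $C^1$ by (\ref{chi}). The same is true for any $f$, because
$\chi(f)=\chi(cf)/\chi(c)$ for a small constant $c>0$.

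For $t_0\in I$, the Lipschitz function $\chi(h-t_0)$ has modulus
$|t-t_0|^{q(t)}$ at $t$. It follows that $q(t_0)\geq1$. For the opposite
inequality, let $t_0$ be a point as in Lemma~\ref{lemma6} for the frame
$(h)$. There is $c\in\FF$ with $|c|=e^{t_0}$ such that $g=c\ominus e^h$
satisfies $g[t_0]=0$. With suitable positive constants $C_1$ and $C_2$ we
then have
\[ (C_1|t-t_0|)^{q(t)}\geq|g[t]|^{q(t)}=|\chi(c)(t)-\chi(e^h)(t)|
   \geq|e^{t_0q(t)}-e^{tq(t)}|\geq C_2|t-t_0| \]
for all $t\in I$. Letting $t\ra t_0$, we get $q(t_0)\leq1$. Such points
$t_0$ are dense, so $q=1$.
\end{proof}

Observe that $f\sim_tg$ implies $\chi(f)=\chi(g)$ near $t$. Indeed, if
$bf=bg$ and $b[t]\neq0$, then $\chi(b)$ has no zeros near $t$. We can now
identify $\chi$.

\begin{lemma} \label{lemma8}
For every $f\in A$ we have $\chi(f)=f\circ\gamma$.
\end{lemma}

\begin{proof}
Suppose first that $\FF=\RR$. If $f[t]>0$, then $f\sim_tg^2$ for some
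$g\in A$, so $\chi(f)(t)\geq0$. Together with $\chi(-1)=-1$ and
$|\chi(f)|=|f\circ\gamma|$, this proves the claim.

Now let $\FF=\CC$. Fix a frame, and put $S(F)=\chi(F(\bff))$ for $F\in E$.
Let $J$ and $m$ be as in Lemma~\ref{lemma5} for $l=2$. Such intervals cover
a dense subset of $I$, so it is enough to show that $S(F)=F\circ a$ on $J$.
By (\ref{chi}) and Lemma~\ref{lemma7},
\[ S(F)=\frac14\sum_{\zeta\in Z}\zeta\,|\Theta(F,\zeta)|^2\;,\qquad
   |\Theta(F,\zeta)|=|S(F)+\zeta|\leq\|F\|_0+1\;. \]
Thus Lemma~\ref{lemma5} implies that, for each $t\in J$,
\begin{enumerate}
\item[(a)] $S(F)(t)$ is continuous in $F$ with respect to $\|\cdot\|_m$, and
\item[(b)] $S(F)'(t)$ stays bounded as long as $\|F\|_m$ stays bounded.
\end{enumerate}

By (a), the map $G\mapsto S(e^G)(t)\,e^{-G(a(t))}$ is a continuous
homomorphism from the seminormed space $E$ to the unit circle. Hence there
is a unique $\|\cdot\|_m$-continuous real-linear functional
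$\mu_t\colon E\ra\RR$ such that
\begin{equation} \label{phase}
S(e^G)(t)=e^{G(a(t))}\,e^{i\mu_t(G)}\;.
\end{equation}
If $G$ vanishes near $a(t)$, then $e^{i\rho\mu_t(G)}=1$ for all
$\rho\in\RR$, so $\mu_t(G)=0$. A distribution of order at most $m$ supported
at a point is a linear combination of derivatives of order at most $m$ at
that point \cite[Theorem 2.3.4]{Hormander}. Applying this to the real and
imaginary parts of $G$, we obtain unique $p_\alpha(t)\in\CC$ with
\[ \mu_t(G)=\re\sum_{|\alpha|\leq m}p_\alpha(t)\,D^\alpha G(a(t))\;. \]

We check that the coefficients $p_\alpha$ are of class $C^1$ on $J$. Fix
$G$, let $t_n\ra t$, and put $\epsilon_n=\mu_{t_n}(G)-\mu_t(G)$. Applying
(\ref{phase}) to $\rho G$, we see that $e^{i\rho\epsilon_n}\ra1$ for every
$\rho\in\RR$. Then $\int_0^1e^{i\rho\epsilon_n}\,d\rho\ra1$, which forces
$\epsilon_n\ra0$. So $\mu_t(G)$ is continuous in $t$, and by (\ref{phase})
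it is of class $C^1$. Taking $G(z)=z^\alpha$ and $G(z)=iz^\alpha$, and using
induction on $|\alpha|$, we conclude that each $p_\alpha$ is of class $C^1$.

Next we show that $p_\alpha=0$ for $\alpha\neq0$. Otherwise, let $d\geq1$ be
the largest order of a coefficient which does not vanish identically. Choose
an interior point $t_0$ of $J$ at which the polynomial
$P(\xi)=\sum_{|\alpha|=d}p_\alpha(t_0)\xi^\alpha$ is non-zero. Since
$a'(t_0)\neq0$, there is $\xi\in\CC^k$ such that both $P(\xi)$ and
$\lambda=\sum_j\xi_ja_j'(t_0)$ are non-zero. For $0<|\eta|\leq1$ put
\[ F_\eta(z)=\eta+\sum_j\xi_j\,(z_j-a_j(t_0))\;, \]
and choose $G_\eta\in E$ such that $F_\eta=e^{G_\eta}$ near $a(t_0)$ and
$|\im G_\eta(a(t_0))|\leq\pi$. Near $a(t_0)$ we have
\[ D^\alpha G_\eta=(-1)^{|\alpha|-1}(|\alpha|-1)!\,\xi^\alpha\,
   F_\eta^{-|\alpha|}\;,\qquad\alpha\neq0\;. \]
Therefore the derivative $\Delta_\eta$ of $t\mapsto\mu_t(G_\eta)$ at $t_0$
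satisfies
\[ \Delta_\eta=\re\bigl((-1)^d\,d!\,\lambda P(\xi)\,\eta^{-d-1}\bigr)
   +O(|\eta|^{-d}) \]
as $\eta\ra0$. On the other hand, (\ref{phase}) gives
$|S(F_\eta)'(t_0)|=|\lambda+i\eta\Delta_\eta|$. This tends to infinity when
$\eta\ra0$ along a ray on which $\lambda P(\xi)\eta^{-d-1}$ is real, in
contradiction with (b).

It follows that there are continuous real functions $\theta$ and $\nu$ on
$J$ with
\[ \mu_t(G)=\theta(t)\re G(a(t))+(\nu(t)-1)\im G(a(t))\;. \]
For an interior point $t_0$ of $J$ and for $t>t_0$ we get
\[ \chi(h-t_0)(t)=(t-t_0)\,e^{i\theta(t)\ln(t-t_0)}\;. \]
The left hand side vanishes at $t_0$ and is differentiable there, so the
last factor converges as $t$ decreases to $t_0$. The continuous function
$\theta(t)\ln(t-t_0)$ must then remain bounded, whence $\theta(t_0)=0$. Thus
$\theta=0$.

Finally, fix $t\in J$ and write $\nu=\nu(t)$. For real $\rho$ we have
$\chi(e^{i\rho})(t)=e^{i\nu\rho}$. Since $\chi(i)=i$, the number $\nu$ is an
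integer congruent to $1$ modulo $4$. If $\nu\neq1$, then
$\omega=e^{2\pi i/\nu}\neq1$ and $\chi(\omega)(t)=1$. The function
\[ w=\omega\oplus\omega^2\oplus\cdots\oplus\omega^{|\nu|} \]
satisfies $\omega w=w$, so $w=0$, and yet $\chi(w)(t)=|\nu|\neq0$. Hence
$\nu=1$ and $\mu_t=0$.

By (\ref{phase}), $S(F)(t)=F(a(t))$ whenever $F(a(t))\neq0$. If $F(a(t))=0$,
the same equality follows from Lemma~\ref{lemma7}.
\end{proof}

We now drop the assumption that $A$ contains the constants.

\begin{theorem} \label{theorem9}
Let $A$ be a smooth algebra in which no non-zero function vanishes on all
regular curves. Then every multiplicative bijection $\calB$ from $A$ onto a
ring is additive.
\end{theorem}

\begin{proof}
The operation $f\oplus g=\calB^{-1}(\calB(f)+\calB(g))$ makes
$(A,\oplus,\cdot)$ a ring. It suffices to prove (\ref{goal}) for every
regular curve, since then the function $(f\oplus g)-(f+g)\in A$ vanishes on
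all of them. If $A$ contains the constants, (\ref{goal}) follows from
Lemmas~\ref{lemma7} and~\ref{lemma8}.

In general we may assume, by continuity, that there is $\delta>0$ with
$|t|>\delta$ for all $t\in I$. Put $V=\{x\in X\mid|h(x)|>\delta\}$.
Composing $h$ with suitable smooth functions, we obtain $b,e\in A$ such that
$V=\{x\mid b(x)\neq0\}$ and $e=1$ on $V$. Two functions $f,f'\in A$ agree on
$V$ precisely when $bf=bf'$, so by distributivity $\oplus$ descends to the
set of restrictions $A|_V$. This set is a smooth algebra containing the
constants, and $\gamma$ is a regular curve for it. The previous case
applies.
\end{proof}

Besides $C^r(M,\FF)$, the theorem covers the Schwartz space on $\RR^n$,
$n\geq1$, and the algebra of compactly supported $C^r$-functions on a
Hausdorff manifold of finite positive dimension. In both cases a
sufficiently short coordinate segment through any point is a regular curve.

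\begin{proof}[Proof of Theorem~\ref{theorem1}]
The components of $M$ are open. If all $C^r$-functions on a component $M_0$
are constant, we can replace each $f$ by $f|f|$ on $M_0$ and leave it
unchanged elsewhere. This defines a non-additive multiplicative bijection of
$C^r(M,\FF)$ onto itself, so (i) implies (ii).

Assume (ii). We verify the hypothesis of Theorem~\ref{theorem9} for the
smooth algebra $C^r(M,\FF)$. Let $f$ be a function in it which is not
identically zero on a component $M_0$. There is a real $g\in C^r(M,\FF)$
such that $h=g|f|^2$ is non-constant on $M_0$: take $g=1$ if $|f|$ is
non-constant on $M_0$, and use (ii) otherwise. Since $h$ is not locally
constant, it is non-constant on some line segment in a chart. All
$C^r$-functions are of class $C^1$ on this segment, and on a smaller segment
the derivative of $h$ has no zeros. Using $h$ as the parameter of the
smaller segment, we obtain a regular curve. As $h$ does not vanish
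identically on it, neither does $f$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary2}]
By Theorem~\ref{theorem1}, $\calB$ is a ring isomorphism. Hence $C^r(M,\FF)$
has unique addition too, and $M$ satisfies (ii). For each $x\in M$, the map
$\sigma_x(c)=\calB(c)(x)$ is a field endomorphism of $\FF$. If $\FF=\RR$, it
is the identity, and so $\calB$ is linear.

Let $\FF=\CC$. We claim that $|c|\geq1$ implies $|\sigma_x(c)|\geq1$.
Suppose instead that $v=\calB(c)$ satisfies $|v(x)|<1$. Apply the last
paragraph of the preceding proof to $\beta\circ v$, where $\beta$ is a bump
function supported in the open unit disc with $\beta(v(x))\neq0$. After
shrinking, we get a regular curve $\gamma$ in $M$ with $|v\circ\gamma|<1$.
Take a strictly monotone sequence $(t_n)$ in its domain. As in the proof of
Lemma~\ref{lemma4}, there are exponents $j_n\geq n$ and functions
$w,b_n\in C^r(M,\CC)$ with
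\[ b_nw=b_nv^{j_n}\;,\qquad b_n[t_n]\neq0\;. \]
The function $g=\calB^{-1}(w)$ equals $c^{j_n}$ wherever $\calB^{-1}(b_n)$
is non-zero. Choose a smooth $\psi\colon\CC\ra\CC$ with $\psi(z)=1/z$ for
$|z|\geq1$. Then $g\,\psi(g)\,\calB^{-1}(b_n)=\calB^{-1}(b_n)$, and
therefore
\[ w[t_n]\,\calB(\psi(g))[t_n]=1 \]
for all $n$. This is absurd, because the first factor tends to $0$ and the
second is bounded.

Applying the claim to reciprocals, we see that $\sigma_x$ is bounded on the
unit disc. It is therefore continuous, and so it is the identity or the
conjugation. Thus $\calB$ is real-linear. The continuous function $\calB(i)$
takes the values $\pm i$, so it is constant on each component. Conjugating
on the components where it equals $-i$, we may assume that $\calB$ is
$\FF$-linear.

Suppose now that points are zero sets. The following argument is standard
(cf.\ \cite{Grabowski}). Let $\{x\}$ be the zero set of $f\in C^r(M,\FF)$.
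The function $\calB^{-1}(f)$ is not invertible, so it has a zero $y\in N$.
The algebra homomorphism $\Lambda(u)=\calB^{-1}(u)(y)$ annihilates
$|f|^2+|u-\Lambda(u)|^2$ for every $u\in C^r(M,\FF)$. This function is
consequently not invertible, and its only possible zero is $x$. Hence
$\Lambda(u)=u(x)$, that is, $\calB(g)(x)=g(y)$ for all $g\in C^s(N,\FF)$.
The point $\phi(x)=y$ is unique because these functions separate points. The
same construction for $\calB^{-1}$ gives the inverse of $\phi$.

In case (a), let $z$ be a chart centred at $x$, and let $0\leq\beta\leq1$ be
a bump function compactly supported in its domain with $\beta(x)=1$. Then
$1-\beta+\beta|z|^2$ vanishes only at $x$, and the same construction works
on $N$. Composing $\phi$ with bump functions and with their products with
coordinates, we see that $\phi$ is continuous and of class $C^r$. By
symmetry, so is $\phi^{-1}$.

In case (b), take continuous functionals $\ell_n$ of norm at most one which
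separate points. The smooth function $z\mapsto\sum_n2^{-n}\ell_n(z-x)^2$
vanishes only at $x$, so $\phi$ exists. By \cite{GutierrezLlavona}, a map
from an open subset of a Banach space into a Banach space is of class
$C^{k-1}$ if its composition with every continuous linear functional is of
class $C^k$. Hence $\phi$ and $\phi^{-1}$ are of class $C^\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFM}
S. Artstein-Avidan, D. Faifman and V. Milman,
On multiplicative maps of continuous and smooth functions,
in: \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math.
2050, Springer, 2012; arXiv:1111.4658.

\bibitem{Cabello}
F. Cabello S\'anchez and J. Cabello S\'anchez,
Some preserver problems on algebras of smooth functions,
\emph{Ark. Mat.} 48 (2010), 289--300.

\bibitem{CabelloLip}
F. Cabello S\'anchez and J. Cabello S\'anchez,
Multiplicative semigroups of Lipschitz functions,
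\emph{Extracta Math.} 25 (2010), 239--247.

\bibitem{Cassels}
J. W. S. Cassels, Global fields, Chapter II of \emph{Algebraic Number Theory}
(J. W. S. Cassels and A. Fr\"ohlich, eds.), Academic Press, 1967.

\bibitem{Grabowski}
J. Grabowski, Isomorphisms of algebras of smooth functions revisited,
\emph{Arch. Math. (Basel)} 85 (2005), 190--196.

\bibitem{GutierrezLlavona}
J. M. Guti\'errez and J. G. Llavona,
Composition operators between algebras of differentiable functions,
\emph{Trans. Amer. Math. Soc.} 338 (1993), 769--782.

\bibitem{Hormander}
L. H\"ormander,
\emph{The Analysis of Linear Partial Differential Operators I},
Springer, 1983.

\bibitem{Johnson}
R. E. Johnson, Rings with unique addition,
\emph{Proc. Amer. Math. Soc.} 9 (1958), 57--61.

\bibitem{Martindale}
W. S. Martindale III, When are multiplicative mappings additive?,
\emph{Proc. Amer. Math. Soc.} 21 (1969), 695--698.

\bibitem{Milgram}
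A. N. Milgram, Multiplicative semigroups of continuous functions,
\emph{Duke Math. J.} 16 (1949), 377--383.

\bibitem{MrcunSemrl}
J. Mr\v{c}un and P. \v{S}emrl,
Multiplicative bijections between algebras of differentiable functions,
\emph{Ann. Acad. Sci. Fenn. Math.} 32 (2007), 471--480; arXiv:math/0606456.

\bibitem{Peetre}
J. Peetre, Rectification \`a l'article ``Une caract\'erisation abstraite des
op\'erateurs diff\'erentiels'', \emph{Math. Scand.} 8 (1960), 116--120.

\bibitem{Rickart}
C. E. Rickart, One-to-one mappings of rings and lattices,
\emph{Bull. Amer. Math. Soc.} 54 (1948), 758--764.

\bibitem{Slovak}
J. Slov\'ak, Peetre theorem for nonlinear operators,
\emph{Ann. Global Anal. Geom.} 6 (1988), 273--283.

\bibitem{Stephenson}
W. Stephenson, Unique addition rings,
\emph{Canad. J. Math.} 21 (1969), 1455--1461.

\end{thebibliography}

\end{document}
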